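\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Combinatorial invariance and a local-global principle]
{On combinatorial invariance of the Milnor monodromy
and a local-global principle for the Catalan equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monodromy on the first cohomology of the Milnor fiber
of $n$ complex lines is given by a combinatorial formula whenever at most
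$\varepsilon n^2$ points have multiplicity greater than three. Here
$\varepsilon>0$ is an absolute constant and the multiplicities are
arbitrary. For plane curves with ordinary singularities we prove the same
formula for the eigenvalues of order three under an explicit inequality,
whose constant is optimal. Both results are obtained by solving a
Catalan equation under congruence conditions at the singular points.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a reduced curve of degree $n$ in the complex projective plane,
with equation $F=0$, and let $M_C=\{F=1\}\subset\CC^3$ be its Milnor fiber.
Write $\Delta_C(t)$ for the characteristic polynomial of the monodromy on
$H^1(M_C,\CC)$, and $s(C)$ for the multiplicity of
$\omega=\exp(2\pi i/3)$ as its root. It is a well known problem to decide
whether, for an arrangement of lines $\A$, the polynomial $\Delta_\A$ is
determined by the intersection poset.

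Libgober \cite{Lib} considered arrangements with double and triple points
only. He showed that their monodromy is nontrivial exactly when they are
composed of a reduced pencil, and that this is a combinatorial property.
For the same arrangements Papadima and Suciu \cite[Theorem 1.2]{PS} proved
\begin{equation}\label{formula}
\Delta_\A(t)=(t-1)^{n-1}(t^2+t+1)^{\beta(\A)},
\end{equation}
where $\beta(\A)$ is the Aomoto--Betti number modulo $3$, a combinatorial
invariant recalled in section \ref{prelim}. More generally, they proved
that $s(\A)=\beta(\A)$ if there is no point of multiplicity
$6,9,12,\dots$, and they conjectured this equality in general
\cite[Theorem 1.6, Conjecture 1.9]{PS}. The corresponding conjecture
modulo $2$ is false \cite{Yos}. Recently Xie, Yu and Zheng \cite{XYZ} showed
that, unless all the lines are concurrent, the eigenvalues have order at
most five.

We show that the points which are excluded in \cite{Lib} and \cite{PS} may
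be present in quadratic number, and with any multiplicities.

\begin{theorem}\label{lines}
There is an absolute constant $\varepsilon>0$ with the following property.
Let $\A$ be an arrangement of $n$ lines, not all concurrent.

1) If at most $\varepsilon n^2$ points have multiplicity in
$\{6,9,12,\dots\}$, then $s(\A)=\beta(\A)$. Moreover $s(\A)>0$ if and only
if there is an identity
\begin{equation}\label{catalan}
F_1g_1^3+F_2g_2^3+F_3g_3^3=0
\end{equation}
in which $F_1F_2F_3$ is the reduced equation of $\A$, at least two of the
$F_c$ are nonconstant, and each $g_c$ is a nonzero constant or a product of
linear forms.

2) If at most $\varepsilon n^2$ points have multiplicity greater than
three, then (\ref{formula}) holds. In particular $\Delta_\A$ and the Betti
numbers of $M_\A$ depend only on the combinatorics of $\A$.
\end{theorem}

So nontrivial monodromy still comes from a pencil with three members which
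are unions of lines. These members can no longer be required to be
reduced, as the full monomial arrangements show (cf. \cite{PS}).

If the points are weighted by their multiplicities, we can treat curves
with arbitrary components and find the best constant. A singular point is
\emph{ordinary} if its branches are smooth and pairwise transversal. We
denote the multiplicity of $C$ at $p$ by $m_p$.

\begin{theorem}\label{curves}
Let $C$ be a reduced curve of degree $n$ with ordinary singularities. If
\begin{equation}\label{hyp}
\sum_{p:\ 3\mid m_p} m_p(m_p-3)\le \frac{2}{33}\,n^2,
\end{equation}
then $s(C)=\beta(C)$. This is false if $2/33$ is replaced by any larger
number.
\end{theorem}

The inequality $s\le\beta$ is known, see \cite{PS} for lines and \cite{CM}
for curves. A curve with non-ordinary singularities for which the modular
inequality at the prime $3$ is strict is pointed out in \cite{Mac}. The
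relation between $s(C)$ and the Catalan equation (\ref{catalan}) is due to
Cogolludo-Agust\'\i n and Libgober \cite{CL}.

To prove $s=\beta$ we have to solve (\ref{catalan}) when the multiplicities
of $F_1,F_2,F_3$ are congruent modulo $3$ wherever two of these curves meet.
If the multiplicities are equal, the problem is of the kind treated by
Noether's $AF+BG$ theorem (cf. \cite{Lib}, \cite{CMB}). When they are only
congruent we use Bogomolov instability, in the manner of Reider \cite{Rei},
to find a syzygy of $F_1,F_2,F_3$ of small degree. The main point is to show
that its entries are cubes.

Section \ref{prelim} reduces the computation of $s(C)$ to the Catalan
equation. In section \ref{ordinary} we solve this equation under the
assumption (\ref{hyp}) and construct the examples showing that the constant
is optimal. Section \ref{linear} treats products of linear forms. The two
theorems are deduced in the last section, which ends with a remark on the
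cases that remain open.

\section{Preliminaries}\label{prelim}

Throughout, $C$ is reduced of degree $n$ and has ordinary singularities.

\begin{dfn}
A \emph{coloring} of $C$ is a function from the set of irreducible
components of $C$ to $\FF_3=\{1,2,3\}$ with the following property. At a
singular point $p$, the colors of the branches have sum zero if
$3\mid m_p$, and are all equal otherwise. If $3\mid n$, then $\beta(C)$ is
the dimension of the space of colorings modulo the constant ones. If
$3\nmid n$ we put $\beta(C)=0$.
\end{dfn}

For lines this is the number $\beta_3$ of \cite[Lemma 3.1]{PS}.

Given a nonconstant coloring, write $F=F_1F_2F_3$, where the form $F_c$, of
degree $n_c\ge0$, defines the union of the components of color $c$. The
letters $c,j,k$ will stand for $1,2,3$ in some order. Let $m_c=m_c(p)$ be
the multiplicity of $F_c$ at $p$. A point is \emph{mixed} if at least two of
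the $m_c$ are positive. The definition of a coloring says precisely that
\begin{equation}\label{congr}
m_1\equiv m_2\equiv m_3\pmod 3\qquad\text{at every mixed point.}
\end{equation}
In particular $m_j+m_k\ge2$ at such a point. A mixed point either has type
$(m_1,m_2,m_3)=(1,1,1)$ or has multiplicity in $\{6,9,\dots\}$. We denote
the number of points of the first kind by $t_3$, and call those of the
second kind \emph{special}. By B\'ezout's theorem,
$n_jn_k=\sum_p m_jm_k$. We shall often use that a reduced curve of degree
$b$ with multiplicities $\mu_p$ satisfies $\sum\mu_p(\mu_p-1)\le b(b-1)$.

By a \emph{solution} of (\ref{catalan}) we mean a solution in nonzero forms
without common factor. The three terms $G_c=F_cg_c^3$ are then pairwise
coprime. Indeed, a common irreducible factor would divide two of the $g_c$,
and hence the third, because $F$ is square free.

\begin{prop}\label{lift}
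One has $s(C)\le\beta(C)$. Equality holds if (\ref{catalan}) has a solution
for every nonconstant coloring. If (\ref{catalan}) has a solution for some
factorization $F=F_1F_2F_3$ with at least two nonconstant factors, then
$s(C)>0$.
\end{prop}

\begin{proof}
We may assume $3\mid n$, since otherwise $s=\beta=0$ and there are no
solutions. Let $\pi=\pi_1(\PP^2-C)$ and let $\chi$ be the character sending
all meridians to $\omega$. Then $s(C)=\dim H^1(\pi,\CC_\chi)$. A cocycle
$b:\pi\to\ZZ[\omega]$ is the same as an action
$z\mapsto\chi(\gamma)z+b(\gamma)$ of $\pi$, and these cocycles form a free
$\ZZ[\omega]$-module of rank $s(C)+1$. Their reductions modulo $1-\omega$
form a subspace $V\subset {\rm Hom}(\pi,\FF_3)$ of dimension $s(C)+1$.
Evaluating on meridians, we view the elements of $V$ as functions on the
set of components. The cocycle $(\chi-1)/(\omega-1)$ gives the constant $1$.

The local group at $p$ is generated by $m_p$ meridians whose product is
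central. If $3\nmid m_p$, this product has a unique fixed point in $\CC$,
and so the meridians all act in the same way. If $3\mid m_p$, it is a
translation commuting with a nontrivial rotation, and so is trivial. Hence
$V$ consists of colorings, and $s\le\beta$.

Given a solution, consider the map $-G_1/G_2$ from the complement of
$G_1G_2G_3=0$ to $\PP^1-\{0,\infty,1\}$. Let the standard loops around these
three points act by $\omega z+1$, $\omega z-\omega^2$ and $\omega z$. These
transformations have order three and product one. A meridian of a component
of $G_c=0$ goes to a conjugate of the $c$-th loop, raised to the
multiplicity of the component. Therefore the action descends to $\pi$, and
it gives the element of $V$ which equals $c$ on the components of $F_c=0$.
The remaining assertions follow.
\end{proof}

We need two facts about lines. The first is the Szemer\'edi--Trotter theorem
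over $\CC$ (\cite{Toth}, \cite{Zahl}): $n$ lines have $O(n^2/m^3+n/m)$
points of multiplicity at least $m\ge2$. Thus if $p_1,\dots,p_T$ are distinct
multiple points listed by decreasing multiplicity, then
$m_{p_i}=O(n/i+(n^2/i)^{1/3})$. For $K\ge1$ this gives
\begin{equation}\label{tail}
\sum_{K<i\le T}m_{p_i}^2=O\bigl(n^2/K+n^{4/3}T^{1/3}\bigr),
\end{equation}
with an absolute implied constant. The second fact applies in particular to
nonconstant colorings.

\begin{lemma}\label{twothirds}
Let $n$ lines, not all concurrent, be divided into at least two nonempty
classes. Assume that whenever all but one of the lines through a multiple
point belong to one class, so does the remaining line. Then every point has
multiplicity at most $2n/3$.
\end{lemma}

\begin{proof}
Suppose $m_p>2n/3$, and let $L$ be a line of the arrangement missing $p$. A
line through $p$ which is not in the class of $L$ meets $L$ at a point lying
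on another line missing $p$. So there are fewer than $n-m_p<m_p/2$ such
lines. Hence all lines missing $p$ belong to the class which is in the
majority at $p$. A line of another class now meets $L$ at a point violating
the assumption.
\end{proof}

\section{Catalan equation for curves with ordinary singularities}
\label{ordinary}

In this section we prove the following local-global principle.

\begin{theorem}\label{hasse}
Let $F=F_1F_2F_3$ be given by a nonconstant coloring. If
$\sum m_p(m_p-3)\le 2n^2/33$, where the sum is over the mixed points, then
(\ref{catalan}) has a solution whose terms have degree less than $n/2$.
\end{theorem}

The next three lemmas hold for any nonconstant coloring. A \emph{syzygy} of
degree $D$ is a relation $\sum F_cf_c=0$, where the $f_c$ are forms of
degrees $D-n_c$ without common factor. Put $\kappa=n-2D$. At a mixed point
$p$ put
$$
\nu_c=\ord_pf_c,\qquad \delta_p=\min_c(m_c+\nu_c),\qquad
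\eta_{p,c}=m_j+m_k-\delta_p,
$$
and let $\eta_p=\max(0,\eta_{p,1},\eta_{p,2},\eta_{p,3})$. The minimum
defining $\delta_p$ is attained at least twice, so
$\delta_p\ge\min(m_j,m_k)$ for all $j\ne k$. It follows that
\begin{equation}\label{eta}
\eta_p\le\bar\eta_p:=\min(\max_cm_c,\ m_p-3)\qquad\text{if }
f_1f_2f_3(p)=0.
\end{equation}
Here the second bound means that $m_c+\delta_p\ge3$. By (\ref{congr}) this
can fail only if $m_c=\delta_p=1$. In that case two of the products $F_cf_c$
have independent linear terms, so all three have order one and all $\nu_c$
vanish. Note that (\ref{eta}) gives $\eta_p=0$ at mixed triple points lying
on $f_1f_2f_3=0$.

Let $e_p=m_1m_2+m_1m_3+m_2m_3$, and let $\tau_p$ be the colength of the
ideal $(F_1,F_2,F_3)$ at $p$. For a set $B$ of mixed points put
$$
\Theta_B=n^2-\sum_{p\in B}m_p^2-4\sum_{p\notin B}(e_p-\tau_p),
$$
the last sum being over the remaining mixed points.

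\begin{lemma}\label{unstable}
If $\Theta_B>0$, there is a syzygy with $\kappa>0$. Every syzygy satisfies
$\kappa^2\ge\Theta_B+\sum_{p\in B}(m_p-2\delta_p)^2$.
\end{lemma}

\begin{proof}
Blow up $B$. Let $H$ be the class of a line, $E_p$ the exceptional curves,
$A_c$ the strict transform of $F_c=0$, and $A=\sum A_c$. The curves $A_c$ do
not meet each other on the $E_p$. The kernel $S$ of
$\bigoplus\O(-A_c)\to\O$ is a bundle of rank two with $c_1=-A$ and
$c_2=\sum_{p\notin B}(e_p-\tau_p)$. Thus $c_1^2-4c_2=\Theta_B$.

If this number is positive, Bogomolov's theorem (\cite{Bog}, cf.
\cite{Rei}) gives a nonzero map $\O(-L)\to S$ such that $A-2L$ has positive
square and positive degree with respect to ample classes. Then
$(A-2L)H>0$. This map is a relation among the $F_c$ of degree $LH<n/2$, and
we divide it by the common factor of its entries.

Conversely, a syzygy defines a section of $S(L)$ with isolated zeros, where
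$L=DH-\sum_B\delta_pE_p$. Hence $c_2(S(L))\ge0$, that is
$(A-2L)^2\ge\Theta_B$.
\end{proof}

In the next two lemmas we fix a syzygy with all $f_c\neq0$. We write
$\mu_p(Z)$ for the multiplicity of a curve $Z$ at $p$, and do not
distinguish an irreducible curve from its equation.

\begin{lemma}\label{degree}
Let $Z$ be an irreducible factor of $f_c$. There are integers $\lambda_p$,
indexed by the mixed points, such that
$$
(n-n_c-D)\deg Z\le\sum_p\lambda_p,\qquad \lambda_p\le\mu_p(Z)\eta_{p,c},
$$
and $\lambda_p\le (Z\cdot F_j)_p$ for each $j\ne c$ with $Z\nmid F_j$.
\end{lemma}

\begin{proof}
On $Z$ we have $F_jf_j=-F_kf_k$. If $Z\nmid F_j$ then $Z\nmid f_k$, since
the $f$'s have no common factor. So at least one of $F_j/f_k$ and
$-F_k/f_j$ is a nonzero rational section $h$ of $\O(n-n_c-D)$ on $Z$, and if
both are, they agree. Let $\lambda_p$ be the sum of the orders of $h$ on the
branches of $Z$ at $p$. The last assertion is clear. If $p$ is not mixed,
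one of $F_j,F_k$ is a unit at $p$, and $\lambda_p\le0$. If $p$ is mixed, a
branch of multiplicity $\mu$ is transversal to one of the two curves, say to
$F_j=0$. The order of $h$ on it is then at most
$\mu(m_j-\nu_k)\le\mu\,\eta_{p,c}$.
\end{proof}

For an irreducible curve $Z$ let $v_c=v_c(Z)$ be its multiplicity in $f_c$.
Call $Z$ \emph{bad} if some $v_c$ is not divisible by $3$. For each bad $Z$
choose an index $c(Z)$ at which $v_c$ is maximal. Let $N$ be the reduced
union of the bad curves. For a mixed point $p$ let $\mu_p'$ be the sum of
$\mu_p(Z)$ over the bad $Z$ with $\eta_{p,c(Z)}>0$.

\begin{lemma}\label{bad}
1) Every mixed point lying on $N$ is a singular point of $N$. At the other
mixed points $m_c+\nu_c=\delta_p$ for all $c$.

2) If $N\neq\emptyset$, then $\sum_p(\mu'_p)^2<\frac{11}{6}(\deg N)^2$.
\end{lemma}

\begin{proof}
For any $Z$ one of the $v_c$ is zero. If $v_j,v_k>0$, then $Z\mid F_c$ and
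$\min(v_j,v_k)=1$, because $F$ is square free. Let $[Z]$ be the class of
$(v_1,v_2,v_3)$ in $\FF_3^3/\FF_3(1,1,1)$. It is nonzero exactly when $Z$ is
bad. The nonzero classes are $\pm{\bf e}_1,\pm{\bf e}_2,\pm{\bf e}_3$ and
$\pm{\bf w}$, where the ${\bf e}_c$ are the basis vectors and
${\bf w}=(0,1,2)$. Divide the bad curves into three groups, indexed modulo
$3$, by the rule
$$
{\bf e}_c\mapsto c,\qquad -{\bf e}_c\mapsto c+1,\qquad
{\bf w}\mapsto1,\qquad -{\bf w}\mapsto2 .
$$
Let $p$ be a mixed point and $\mu_p=\mu_p(N)$. There are two cases.

Suppose that the three numbers $m_c+\nu_c$ are equal. By (\ref{congr}) the
$\nu_c$ are congruent, so $\sum_Z\mu_p(Z)[Z]=0$. Hence $\mu_p\ne1$. If
$\mu_p=2$, then $p$ lies on two bad curves with opposite classes, and these
belong to different groups.

Suppose that $m_j+\nu_j=m_k+\nu_k<m_c+\nu_c$. Then the initial forms of
$F_jf_j$ and $F_kf_k$ are proportional. A tangent line of $F_j=0$ therefore
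occurs in the initial form of $f_k$ exactly once more than in that of $f_j$,
and so it is tangent to a bad curve. The same holds with $j$ and $k$
exchanged. Thus $\mu_p\ge m_j+m_k\ge2$, which completes the proof of 1).
Also $\delta_p\ge m_j+m_k$, so $\eta_{p,c}\le0$.

Assume in this second case that $\mu_p=\mu_p'=2$. Then $N$ has two smooth
branches at $p$. The one tangent to $F_j=0$ belongs to a curve $Z$ with
$v_k-v_j\equiv1$ and $c(Z)\ne c$. By transversality $Z\nmid F_kF_c$. So
either $Z$ divides just one entry of the syzygy, namely $f_j$ or $f_k$, or
else $v_j=0$ and $v_k\ge v_c=1$. In both cases
$[Z]\in\{{\bf e}_k,-{\bf e}_j\}$. Likewise the other branch belongs to a
curve with class in $\{{\bf e}_j,-{\bf e}_k\}$. Again the two curves belong
to different groups.

By B\'ezout's theorem there are thus at most $(\deg N)^2/3$ mixed points
with $\mu_p=\mu_p'=2$. At these points
$(\mu_p')^2=\frac32\mu_p(\mu_p-1)+1$, and at all other mixed points
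$(\mu'_p)^2\le\frac32\mu_p(\mu_p-1)$. Since
$\sum\mu_p(\mu_p-1)<(\deg N)^2$, part 2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
At every mixed point we have
\begin{equation}\label{local}
\tfrac43(e_p-3\tau_p)+\tfrac{11}6\bar\eta_p^2\le\tfrac{11}6m_p(m_p-3).
\end{equation}
To see this let $m_1\le m_2\le m_3$ and $u=m_1+m_2$. If $u=2$, then
$m_1=m_2=\tau_p=1$, so $e_p-3\tau_p=2(m_p-3)$ and $\bar\eta_p=m_p-3$, which
gives (\ref{local}). If $u\ge3$, then $m_1m_2\le u(u-3)$, since $u=3$ forces
$m_1=0$. Therefore $m_p(m_p-3)-m_3^2=(2u-3)m_3+u(u-3)\ge e_p$, which gives
(\ref{local}) again.

Since $\sum e_p=n_1n_2+n_1n_3+n_2n_3\le n^2/3$, the hypothesis and
(\ref{local}) yield
$$
\Theta_\emptyset\ge\frac{n^2}9-\frac43\sum(e_p-3\tau_p)
\ge\frac{11}6\sum\bar\eta_p^2 .
$$
The right side is positive if there is a special point. If there is none,
the middle term is $n^2/9$. So Lemma \ref{unstable} provides a syzygy with
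\begin{equation}\label{kappa}
\kappa>0,\qquad \kappa^2\ge\frac{11}6\sum\bar\eta_p^2 .
\end{equation}

Let us check that no entry vanishes. If $f_3=0$, then $D$ equals
$n':=n_1+n_2>0$, and $n_3=n'+\kappa$. Put $m'=m_1+m_2$ and $a=n'^2-2t_3$.
Since $t_3\le n_1n_2$, we have $n'^2/2\le a\le n'^2$. Summing over the
special points, we have $\sum m_3m'=a+n'\kappa$ and
$\sum m'^2\le2\sum m'(m'-1)\le2a$. By the Cauchy--Schwarz inequality,
$$
\sum m_3^2\ge\frac{(a+n'\kappa)^2}{2a}\ge
\frac{n'^2}4+n'\kappa+\frac{\kappa^2}2\ge\frac{n^2}{16}.
$$
But $m_3^2\le(m_p-2)^2\le m_p(m_p-3)$ at special points, and $1/16>2/33$.
This is a contradiction.

Thus $D\ge n_c$, i.e. $n-n_c-D\ge\kappa$, for all $c$. Suppose that
$N\neq\emptyset$. Apply Lemma \ref{degree} to each bad $Z$, with $c=c(Z)$,
and add the results. By (\ref{eta}) we obtain
$\kappa\deg N\le\sum\mu'_p\bar\eta_p$. Lemma \ref{bad} and the
Cauchy--Schwarz inequality give $\kappa^2<\frac{11}6\sum\bar\eta_p^2$,
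contrary to (\ref{kappa}). So $N$ is empty and each $f_c$ is a cube.
\end{proof}

The following curves are modeled on the case of near equality in Lemma
\ref{bad}.

\begin{example}\label{sharp}
Let $\sigma\ge9$ be an odd multiple of $3$, let $\rho=(\sigma-3)/2$, and let
$q$ be a positive multiple of $6$. Put $d=\sigma+q(4\sigma+3\rho)$. We
construct a curve $C$ of degree $3d$ with ordinary singularities such that
$s(C)=0$ and $\beta(C)\ge1$. Apart from triple points, its singularities are
$3\sigma^2$ points of multiplicity $2q+3$ and $\sigma\rho$ points of
multiplicity $3q+3$.

\smallskip
1) \emph{The syzygy.} Consider the $\sigma$ lines with coefficient vectors
$(u,u^2,u^3-1)$, where $u^\sigma=\omega$. Three of them are concurrent
exactly when $u_1u_2u_3=1$. The map $u\mapsto u^{-2}$ permutes the
parameters and has no cycles of length one or two. Hence each line carries
two double points and $\rho$ triple points. Let $f_1,f_2,f_3$ define three
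copies of this arrangement in general position to each other. Let $T_c$ be
the set of triple points of $f_c=0$, and let $P_c=\{f_j=f_k=0\}$. Let $X$ be
the blowup of the union $\Sigma$ of these six sets. We use the same letters
for the corresponding sums of exceptional curves. The strict transform of
$f_c=0$ is $L_c=\sigma H-P_j-P_k-3T_c$.

The class $R_c=\sigma H-P_c$ is base point free. So is $6Q_c$, where
$Q_c=\rho H-T_c$. Indeed, on the blowup of $T_c$ alone, the strict transform
$\Gamma$ of $f_c=0$ is a disjoint union of cycles of rational curves, and
$2Q_c=K+\Gamma$. As $H^1(K)=0$, this class has a section without zeros on
$\Gamma$. On the other hand $3Q_c=\Gamma+(3\rho-\sigma)H$ has no base points
outside $\Gamma$.

Put $M_c=2R_j+2R_k+3Q_c-3T_{c-1}$, with indices modulo $3$. Then
$$
M_2=L_2+R_1+R_3+3Q_1+\sigma H=(L_1+P_2)+2R_1+R_3+3Q_2 ,
$$
and $L_2$ is disjoint from $L_1+P_2$. Hence $2M_2$, and likewise every
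$2M_c$, is base point free. Let $h_c$ be the form of degree $d-\sigma$ given
by a general section of $qM_c$. This section has no zeros on $L_c$, because
$M_c$ has degree zero on the components of $L_c$. Define $C$ by
$F_1F_2F_3=0$, where
$$
F_1=f_2h_3-f_3h_2,\qquad F_2=f_3h_1-f_1h_3,\qquad F_3=f_1h_2-f_2h_1 .
$$

\smallskip
2) \emph{The singularities.} Outside $\Sigma$ each curve $F_c=0$ is smooth by
Bertini's theorem. There $(F_1,F_2,F_3)$ is a general member of a space of
sections generating the rank two bundle defined by $\sum f_cF_c=0$. So its
zeros are transversal and lie off $f_1f_2f_3=0$. They are ordinary points of
type $(1,1,1)$. There are no other mixed points outside $\Sigma$: if
$F_2=F_3=0\ne F_1$, then $f_1=0$, and so $F_2=f_3h_1\ne0$.

At a point of $P_3$ the forms $h_1,h_2$ have order $2q$ and $h_3$ is a unit.
The initial forms of $F_1,F_2$ are proportional to those of $f_2,f_1$. The
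initial form of $F_3$ is a general member of a base point free system of
binary forms of degree $2q+1$. So the point is ordinary, of type
$(1,1,2q+1)$.

At a point of $T_1$ the forms $h_1,h_2$ have order $3q$ and $h_3$ is a unit.
Then $F_1$ is a unit, and the initial forms of $F_2,F_3$ are proportional to
those of $f_1,h_1$. So the point is ordinary, of type $(0,3,3q)$. The other
points of $\Sigma$ are treated by cyclic symmetry. Thus (\ref{congr}) holds
and $\beta(C)\ge1$.

\smallskip
3) \emph{The vanishing of $s(C)$.} On the blowup of all singular points, the
strict transform of $C$ is smooth and its class is divisible by $3$. The
triple cover branched along it is smooth. Each of its curves lying over $C$
is preserved by the deck group, so its irregularity equals $s(C)$.
Decomposing the structure sheaf and using Serre duality, we get
$$
s(C)=h^1(\PP^2,\J_1(d-3))+h^1(\PP^2,\J_2(2d-3)),\qquad
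\J_l=\prod_{p\in{\rm Sing}\,C}{\mathfrak m}_p^{\,lm_p/3-1}.
$$
On $X$ let $B_l=dH-\frac l3\sum_{p\in\Sigma}m_pE_p$. We have
$$
B_2=\Bigl(\frac{2q}3+1\Bigr)\sum L_c+\sum T_c+\bigl(d-(2q+3)\sigma\bigr)H .
$$
The coefficient of $H$ is positive. The degree of $B_2$ is positive on the
exceptional curves, and equals $q(4\sigma/3+\rho)-3\sigma-2\rho>0$ on the
components of the $L_c$. So $B_2$ and $B_1=(B_2+dH)/2$ are nef and big. By
the Kawamata--Viehweg theorem, $H^1(K_X+B_l)=0$ for $l=1,2$. For $l=1$ this
says that $H^1(\J_1(d-3))=0$. For $l=2$ it says that forms of degree $d-3$
take arbitrary values modulo $\J_2$ at the points of $\Sigma$.

The ideal sheaf $\I=(F_1,F_2,F_3)$ contains $\J_2$ and agrees with it outside
$\Sigma$. By the last statement, the combinations of the $F_c$ with
coefficients of degree $d-3$ map onto $\I/\J_2$. Hence $H^1(\J_2(2d-3))$
injects into $H^1(\I(2d-3))$. The latter group vanishes, as one sees from the
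Hilbert--Burch resolution
$$
0\to\O(-d-\sigma)\oplus\O(-2d+\sigma)\to\O(-d)^3\to\I\to0
$$
and the inequalities $0<\sigma<d$. Therefore $s(C)=0$.
\end{example}

\section{Catalan equation for products of linear forms}\label{linear}

In Example \ref{sharp} the number of special points does not depend on $q$.
For lines, on the contrary, it is enough to bound this number.

\begin{theorem}\label{hasselines}
There is $\varepsilon>0$ such that, for every nonconstant coloring of $n$
non-concurrent lines with at most $\varepsilon n^2$ special points, the
equation (\ref{catalan}) has a solution all of whose irreducible factors are
linear.
\end{theorem}

Nonlinear factors will be excluded by counting their flexes. The use of
flexes to study pencils with completely reducible members is familiar from
\cite{PY}.

\begin{lemma}\label{flex}
Let $F$ be a product of linear forms, and let the syzygy $f_c=g_c^3$ be given
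by a solution of (\ref{catalan}). Write $g_1=Z^eg'$, where $Z$ is
irreducible, $\deg Z\ge2$, $e\ge1$ and $Z\nmid g'$. Let $W$ be the Hessian
of $Z$. Then $\mu_p(Z)\eta_p\le3(Z\cdot W^eg')_p$ at every mixed point $p$.
\end{lemma}

\begin{proof}
Put $m_p=3r$. We prove the inequality for each branch of $Z$ at $p$. Take
affine coordinates $x,y$ centered at $p$ such that the branch is tangent to
$y=0$. We work at the origin of the chart $y=xz$ of the blowup, and denote
strict transforms by a tilde. By Lemma \ref{bad} all the $G_c=F_cg_c^3$ have
order $\delta_p$ at $p$, so $\sum\tilde G_c=0$.

Each $\tilde F_c$ is a unit or $z$ times a unit. After the substitution
$z=w^3$, the cube roots of the $\tilde G_c$ are coprime holomorphic germs.
They define a meromorphic map from a smooth surface to the Fermat cubic.
Such a map is holomorphic, so the germs have no common zero. As
$\tilde G_1$ vanishes at the origin, $\tilde G_2$ is a unit. Therefore
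$$
\varphi:=\int_0^{-G_1/G_2}\frac{du}{(u(1-u))^{2/3}}=z^{\iota/3}\psi,
$$
where $\iota\in\{0,1\}$ and $\psi$ is $\tilde g_1$ times a unit.

Let $\theta=x\partial_x+y\partial_y$, which is $x\partial_x$ in the
coordinates $(x,z)$. Then
$$
(\theta\varphi)^3=\frac{(G_1\theta G_2-G_2\theta G_1)^3}{(G_1G_2G_3)^2}.
$$
Since $F_c$ is a product of linear forms, $\theta F_c/F_c$ is regular at $p$.
Up to sign, $G_1\theta G_2-G_2\theta G_1$ does not change when the indices
$1,2,3$ are permuted. So it is divisible at $p$ by each $F_cg_c^2$, and hence
by their product. It follows that $(\theta\varphi)^3$ is divisible by $F$,
and that $x\partial_x\psi$ is divisible by $x^r$. We conclude that
$\tilde g_1\in(z^l,x^r)$, where $l\geq1$ is the order of $\tilde g_1(0,z)$.

We have $\eta_p\le\max(0,m_p-\delta_p)$ and $\delta_p\ge3l$. So we may assume
that $\alpha=r/l>1$, and then $\eta_p\le3(r-l)$. Let $v$ be the monomial
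valuation with $v(x)=1$ and $v(z)=\alpha$, so that $v(y)=1+\alpha$. Then
$v(\tilde g_1)\ge l\alpha$. A factor of $\tilde g_1$ which has order $l'$ on
$x=0$ has valuation at most $l'\alpha$. By additivity, equality holds for
every factor. Applied to the equation of our branch, this gives
$\ord z\ge\alpha\ord x$ on the branch, since otherwise the monomial $z^{l'}$
could not cancel. Consequently any germ $\Phi$ has order at least
$\mu\,v(\Phi)$ on the branch, where $\mu=\ord x$ is its multiplicity.

Let $l_0\ge1$ be the order of $\tilde Z(0,z)$. Then $v(Z)\ge1+l_0\alpha$ and
$v(g')\ge(l-el_0)\alpha$. On $Z$, the Hessian is a nonzero constant multiple
of $W_0=Z_{xx}Z_y^2-2Z_{xy}Z_xZ_y+Z_{yy}Z_x^2$, and
$$
v(W_0)\ge3v(Z)-4-2\alpha\ge(3l_0-2)\alpha-1\ge l_0(\alpha-1).
$$
Hence $v(W_0^eg')\ge l(\alpha-1)=r-l\ge\eta_p/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasselines}]
If there are no special points, then $t_3=n_1n_2=n_1n_3=n_2n_3$. So the $n_c$
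are equal, and Noether's theorem gives a constant solution. Hence, if the
theorem fails, there is a sequence of counterexamples with $n\to\infty$ and
with $T=o(n^2)$ special points. All limits below are taken along this
sequence, and we pass to subsequences freely.

\smallskip
\emph{Step 1. The limiting configuration.} List the special points
$p_1,p_2,\dots$ by decreasing multiplicity, and put $m_c(p_i)=0$ for $i>T$.
We may assume that
$$
n_c/n\to a_c,\qquad m_c(p_i)/n\to x_{ic},\qquad t_3/n^2\to\bar t,\qquad
a_1\ge a_2\ge a_3 .
$$
Put $|x_i|=\sum_cx_{ic}$. Two points lie on at most one common line, so
$\sum_ix_{ic}\le a_c$. By Lemma \ref{twothirds}, $|x_i|\le2/3$. Choose
$K\to\infty$ so slowly that $\sum_{i\le K}|m_c(p_i)-nx_{ic}|=o(n)$ for each
$c$. Call $p_i$ \emph{large} if $i\le K$ and \emph{small} otherwise. By
(\ref{tail}),
\begin{equation}\label{small}
\sum_{p\ {\rm small}}m_p^2=o(n^2).
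\end{equation}
B\'ezout's theorem becomes
\begin{equation}\label{bezout}
a_ja_k=\bar t+\sum_ix_{ij}x_{ik}\qquad(j\ne k).
\end{equation}

We claim that $a_2>0$. Otherwise $n':=n_2+n_3=o(n)$. With $m'=m_2+m_3$ we
have $n_1n'=\sum m_1m'$ and $\sum m'^2\le2n'^2$, the sums being over the
mixed points. The triple points and the small points contribute $o(nn')$ to
the first sum. It follows that $\sum_ix_{i1}=1$, and that $m'(p_i)/n'\to1$
whenever $x_i\neq0$. As $|x_i|\le2/3$, this applies to $p_1$ and $p_2$. But
$m'(p_1)+m'(p_2)\le n'+1\le3n'/2$, a contradiction.

Next fix $i$, and count the intersections away from $p_i$ of the lines of
color $c$ through $p_i$ with the lines of colors $j$ and $k$. Triple points
contribute equally to the two counts. Special points contribute at most
$\sum_lm_{p_l}\le(2Tn^2)^{1/2}=o(n^2)$, since each of them lies on at most
one line through $p_i$. So $x_{ic}>0$ implies $a_j-x_{ij}=a_k-x_{ik}$.

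Let $M$ be the set of those $i$ for which at least two of the $x_{ic}$ are
positive. Only these indices contribute to (\ref{bezout}). By the last
paragraph and the bound $|x_i|\le2/3$,
\begin{equation}\label{diff}
a_1-x_{i1}=a_2-x_{i2}=a_3-x_{i3}>0\qquad(i\in M).
\end{equation}
Put $y_c=a_c-\sum_{i\in M}x_{ic}\ge0$. From (\ref{bezout}) and (\ref{diff})
we get $(a_1-a_3)y_2=0$. Suppose $a_1>a_3$. Then $y_2=0$, and (\ref{diff})
shows that $2\le|M|<\infty$ and that $y_c=(|M|-1)(a_2-a_c)$. As $y_1\geq0$,
we get $a_1=a_2$. Thus one of the following holds:
\begin{itemize}
\item[(A)] $a_1=a_2=a_3$ and $y_1=y_2=y_3$;
\item[(B)] $a_1=a_2>a_3$ and $y_1=y_2=0<y_3$.
\end{itemize}
In both cases $0<a_c<1/2$, and $x_{i1}=x_{i2}\ge x_{i3}$ for $i\in M$.

\smallskip
\emph{Step 2. The syzygy.} Let $B$ be the set of large points $p_i$ with
$i\in M$. The sum of the $e_p$ over the other special points is $o(n^2)$,
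and $e_p-\tau_p=2$ at triple points. Using (\ref{bezout}) and the equalities
$a_1=a_2$, $x_{i1}=x_{i2}$, we find
$$
\lim\frac{\Theta_B}{n^2}=1-\sum_{i\in M}|x_i|^2-8\bar t
=a_3^2-\sum_{i\in M}x_{i3}^2 .
$$
This is positive by (\ref{diff}). So Lemma \ref{unstable} gives a syzygy
with $\kappa>0$. No entry vanishes, since $f_c=0$ would imply $n_c>n/2$.

For $p_i\in B$ put $u_i=\max(0,m_{p_i}-2\delta_{p_i})/n$. Since
$\delta_p\ge\min(m_1,m_2)$, we have $u_i\le x_{i3}$ up to errors whose sum is
$o(1)$. As $a_3=y_3+\sum_Mx_{i3}$, Lemma \ref{unstable} gives
$$
\frac{\kappa^2}{n^2}\ge a_3^2-\sum_Mx_{i3}^2+\sum_Bu_i^2-o(1)
\ge\Bigl(y_3+\sum_Bu_i\Bigr)^2-o(1).
$$
Put $w_{ic}=(x_{ij}+x_{ik}-x_{ic}+u_i)/2\ge0$. Then
$\eta_{p_i,c}/n\le w_{ic}$, up to errors whose sum is $o(1)$. If $a_c=a_3$,
then $w_{ic}\ge x_{i1}/2>0$. Finally, $2(n-n_c-D)=n_j+n_k-n_c+\kappa$, and
$y_j+y_k-y_c+y_3=2\max(y_j,y_k)$ in both cases (A) and (B). Therefore
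\begin{equation}\label{lower}
\frac{n-n_c-D}n\ge\sum_Bw_{ic}+\max(y_j,y_k)-o(1).
\end{equation}

\smallskip
\emph{Step 3. Three exceptional lines.} Let $I_c$ be the set of those $i$ for
which $x_{ij}+x_{ik}>0$. It contains $M$. If $|I_c|\ge2$, let $\Lambda_c$ be
the line through the first two points indexed by $I_c$. By (\ref{diff}),
this is the case whenever $\sum_ix_{ij}=a_j$ and $\sum_ix_{ik}=a_k$.

For an irreducible factor $Z$ of $f_1f_2f_3$ put
$\ell(Z)=\sum_{p\ {\rm small}}\mu_p(Z)\eta_p$. Consider a sequence of
factors $Z$ of $f_c$ with $\ell(Z)=o(n\deg Z)$. By Lemma \ref{degree},
(\ref{eta}) and (\ref{lower}),
\begin{equation}\label{tight}
\sum_B\Bigl(1-\frac{\mu_{p_i}(Z)}{\deg Z}\Bigr)w_{ic}+\max(y_j,y_k)
\le\sum_{i\le K,\ i\notin M}\frac{\lambda_{p_i}}{n\deg Z}+o(1).
\end{equation}
We distinguish two cases.

(i) $Z\nmid F_jF_k$. Intersecting $Z$ with each line through $p$, we get
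$\lambda_p\le\min(m_j,m_k)\deg Z$. So the right side of (\ref{tight}) is at
most $o(1)$, and $y_j=y_k=0$. Then $I_c=M$ has at least two elements, and
$a_c=a_3$. Hence $\mu_{p_i}(Z)/\deg Z\to1$ for all $i\in M$. By B\'ezout's
theorem, eventually $Z=\Lambda_c$.

(ii) $Z$ is a line of color $k\ne c$. Then $Z$ divides $f_j$ as well as
$f_c$. The right side of (\ref{tight}) is at most
$\sum_{i\notin M,\,p_i\in Z}x_{ij}+o(1)$, and
$\sum_{i\notin M}x_{ij}\le y_j$. Hence $y_k\le y_j$ and $\sum_ix_{ij}=a_j$.
Moreover $Z$ eventually contains each $p_i$ with $i\notin M$ and $x_{ij}>0$.
The same holds with $c$ and $j$ exchanged. In case (B) the inequality
$y_k\le y_j$ gives $k\ne3$, so in either case we may assume $a_c=a_3$. Then
(\ref{tight}) shows that $Z$ eventually contains each $p_i$ with $i\in M$.
Hence $Z=\Lambda_k$.

In both cases $Z$ eventually passes through any given $p_i$ with $i\in M$.
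It also follows that there is $\gamma>0$ such that, for $n$ large,
\begin{equation}\label{gamma}
\ell(Z)\ge\gamma\, n\deg Z
\quad\text{for all factors $Z$ other than the lines }\Lambda_c .
\end{equation}

\smallskip
\emph{Step 4. The case $N\ne\emptyset$.} By Lemma \ref{bad}, the sum of
$\mu_p(N)^2$ over the mixed points is at most $2(\deg N)^2$. Together with
(\ref{small}) this gives $\sum_{Z\subset N}\ell(Z)=o(n\deg N)$. Components
other than the $\Lambda_c$, if present, would account for at least a quarter
of $\deg N$, contrary to (\ref{gamma}). So $N$ is a union of lines
$\Lambda_c$, and Step 3 applies to each of them.

Each of these lines contains two mixed points, which are singular on $N$.
Hence $N$ is a triangle, and the only mixed points on it are its vertices.
The sides are not concurrent, so $M=\emptyset$. Case (i) is then impossible,
and $\Lambda_c$ is a line of color $c$.

Take coordinates $X_1,X_2,X_3$ with $\Lambda_c=\{X_c=0\}$. Any other line of
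color $c$ meets $\Lambda_j$ and $\Lambda_k$ at mixed points, and so passes
through $\Lambda_j\cap\Lambda_k$. Thus $F_c=X_cF_c'(X_j,X_k)$. All mixed
points of $F_1'F_2'F_3'$ have type $(1,1,1)$, so the $F_c'$ are linearly
dependent, as we saw at the start of the proof. A monomial of $F_c'$
involving both variables cannot cancel in this relation. After rescaling the
forms and the coordinates we therefore have $F'_c=X_{c+1}^r-X_{c+2}^r$.
Condition (\ref{congr}) at a vertex gives $r\equiv1\pmod3$. So
$\sum F_cX_c^{r-1}=0$ is a solution of the required kind, a contradiction.

\smallskip
\emph{Step 5. The case $N=\emptyset$.} Now $f_c=g_c^3$ gives a solution.
Since we are dealing with counterexamples, some $g_c$, say $g_1$, has a
nonlinear irreducible factor $Z$. Let $e$ be its multiplicity. Let $g^*$ be
obtained from $g_1$ by removing all factors $\Lambda_c$. If $\eta_p>0$, then
$\ord_pg_1\le\delta_p<m_p$. So (\ref{gamma}) and (\ref{small}) give
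$$
\gamma\, n\deg g^*\le\sum_{p\ {\rm small}}\eta_p\ord_pg_1
\le\sum_{p\ {\rm small}}m_p^2=o(n^2).
$$
Thus $e\deg Z\le\deg g^*=o(n)$. The small points on the lines $\Lambda_c$
contribute $o(n\deg Z)$ to $\ell(Z)$, by B\'ezout's theorem and
(\ref{small}). By Lemma \ref{flex}, the other small points contribute at most
$3(3e\deg Z+\deg g^*)\deg Z=o(n\deg Z)$. This contradicts (\ref{gamma}).
\end{proof}

\section{On combinatorial invariance}

\begin{proof}[Proof of Theorem \ref{curves}]
The multiplicity of a mixed point is divisible by $3$. So under (\ref{hyp}),
Theorem \ref{hasse} applies to every nonconstant coloring, and Proposition
\ref{lift} gives $s(C)=\beta(C)$. The curves of Example \ref{sharp} have
$s(C)<\beta(C)$, and for them
$$
\lim_{q\to\infty}\frac{\sum m_p(m_p-3)}{n^2}
=\frac{12\sigma^2+9\sigma\rho}{9(4\sigma+3\rho)^2}
=\frac{2\sigma}{33\sigma-27}.
$$
This tends to $2/33$ as $\sigma\to\infty$.
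\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Part 1) follows from Theorem \ref{hasselines} and Proposition \ref{lift}.

The eigenvalue $1$ has multiplicity $b_1(\PP^2-\A)=n-1$. So for 2) it remains
to exclude an eigenvalue of order $l\ne1,3$. By \cite[Theorems 1.5 and
1.6]{XYZ}, the existence of such an eigenvalue implies that $l\le5$ and that
$\sum m_p^2\ge n^2$, the sum being over the points with $m_p\ge3$ and
$l\mid m_p$. All these points have multiplicity at least four. In particular
such points exist, and so $n\ge\varepsilon^{-1/2}$.

As $l$ is a power of a prime, the modular inequality (see \cite[section 1 and
Lemma 3.1]{PS}) provides a nonconstant function from $\A$ to the
corresponding prime field with the following property. At each point, either
the function is constant on the lines through the point, or both the
multiplicity and the sum of the values vanish in the field. The level sets of
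this function satisfy the assumption of Lemma \ref{twothirds}, so all
multiplicities are at most $2n/3$. The $K$ largest multiplicities have sum at
most $n+K^2$. By (\ref{tail}),
$$
n^2\le\sum_{m_p\ge4}m_p^2\le
\frac{2n}3(n+K^2)+O\bigl(K^{-1}+\varepsilon^{1/3}\bigr)n^2 .
$$
This is false if we first take $K$ large and then $\varepsilon$ small. So
(\ref{formula}) holds.

Finally, $b_2(M_\A)$ is determined by $b_1(M_\A)$ and the Euler
characteristic of $M_\A$. The latter is $n$ times the Euler characteristic of
$\PP^2-\A$, and so is combinatorial.
\end{proof}

\begin{remark}
We have not proved the combinatorial invariance of $\Delta_\A$, or the
equality $s=\beta$, for all line arrangements. By Theorem \ref{lines} and the
Szemer\'edi--Trotter theorem, a non-concurrent arrangement violating
(\ref{formula}) must have at least $\varepsilon n^2/2$ points whose
multiplicity lies between $4$ and an absolute constant. If it violates
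$s=\beta$, these multiplicities can be taken to be divisible by $3$. Some
restriction is necessary for (\ref{formula}), since the Hesse arrangement,
with $12$ lines and $9$ quadruple points, has eigenvalues of order four. The
proof gives no numerical value of $\varepsilon$. The constant $2/33$ applies
to lines as well, but we claim its optimality only in the class of curves
with ordinary singularities.
\end{remark}

\end{document}
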